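\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Holonomy limits and transport norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a compact Riemann surface of genus at least two, with
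fundamental group $\Pi$. A holomorphic quadratic differential on $X$
is the Schwarzian of a complex projective structure, and the holonomy
of that structure gives a map $\hol : Q(X) \to \X(\Pi)$ from the space
of such differentials to the $\SL_2(\C)$ character variety.

Dumas \cite{dumas} described the behavior of this map at infinity. A
point of the Morgan-Shalen boundary of $\X(\Pi)$ is
\emph{represented} by an action of $\Pi$ on an $\R$-tree if it is the
projective class of the length function of that action. A nonzero
$\phi \in Q(X)$ has a tree $T_\phi$ dual to its horizontal foliation.
A map defined on $T_\phi$ is \emph{straight} if it is isometric on
the image of every flat geodesic segment that misses the zeros of
$\phi$. Write $\|\phi\| = \int_X |\phi|$. Our purpose is to give a
short and elementary proof of the main theorem of \cite{dumas}:

\begin{bigthm}[Dumas]
\label{thm:A}
Suppose that $\phi_n \in Q(X)$ satisfy $\|\phi_n\| \to \infty$ and
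$\phi_n/\|\phi_n\| \to \phi$. For each accumulation point of
$\hol(\phi_n)$ in the Morgan-Shalen boundary there are an $\R$-tree
$T$ representing it and an equivariant straight map of $T_\phi$ onto
$T$.
\end{bigthm}

The proof also shows that the action on $T$ is minimal, and it
identifies the scale of the limit (Theorem \ref{thm:limit}). The other
three theorems in the introduction of \cite{dumas} then follow
quickly, the first of them with an extra hypothesis.

\begin{bigthm}
\label{thm:B}
If, in Theorem \ref{thm:A}, the differential $\phi$ has only simple
zeros and no horizontal saddle connection, then $\hol(\phi_n)$
converges to the point represented by $T_\phi$.
\end{bigthm}

Almost every $\phi$ satisfies these conditions. The statement in
\cite[Thm.~B]{dumas} allows horizontal saddle connections, but Example
\ref{ex:hill} shows that the conclusion can then fail. This does not
affect Theorem \ref{thm:A}.

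\begin{bigthm}[Dumas]
\label{thm:C}
If, in Theorem \ref{thm:A}, an accumulation point is the class of
$|\chi|$ for a homomorphism $\chi : \Pi \to \R$, then $\phi$ is a
positive multiple of $\alpha^2$, where $\alpha$ is the holomorphic
$1$-form whose imaginary part has periods $\chi$.
\end{bigthm}

Cao and Tan \cite[Thm.~1.5]{cao-tan} have since shown that such
accumulation points do not occur.

\subsection*{Rate of divergence}

Let $\lambda_\psi(\gamma)$ be the translation length in $\H^3$ of the
holonomy of $\psi \in Q(X)$ along $\gamma \in \Pi$.

\begin{bigthm}[Dumas]
\label{thm:D}
For each $\gamma \in \Pi$ we have
$\lambda_\psi(\gamma) = O(\|\psi\|^{1/2})$ as $\psi \to \infty$. There
are a finite set $\Sigma \subset \Pi$ and $c>0$ such that
$\max_{\gamma \in \Sigma} \lambda_\psi(\gamma) \geq c\|\psi\|^{1/2}$
whenever $\|\psi\|$ is large enough.
\end{bigthm}

\subsection*{Transport norms}

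Write the Schwarzian equation on the upper half-plane as
$u'' + t_n^2 q_n u = 0$, with $t_n \to \infty$ and $q_n \to \phi$. The
whole proof concerns one function: $d_n(x,y)$ is $1/t_n$ times the
logarithm of the norm of the matrix that transports $(u,u'/t_n)$ from
$x$ to $y$. These functions are locally equi-Lipschitz pseudometrics,
even at the zeros of $\phi$, so a subsequence converges. The metric
quotient of the limit is the tree $T$. It is a tree because of the
Pl\"ucker relation, and it has the right length function because of
the Cayley-Hamilton identity. Straightness comes from differentiating
two quadratic forms along a flat segment.

\subsection*{Comparison with other techniques}

The proof in \cite{dumas} estimates the curvature of Epstein surfaces
in $\H^3$, compares the geodesics of several flat metrics, and uses the
stability of quasigeodesics, asymptotic cones, and the existence of
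periodic flat geodesics. Katzarkov, Noll, Pandit, and Simpson
\cite{knps} showed how WKB asymptotics of transport norms give maps
into asymptotic cones, and Acosta \cite{acosta} obtained such maps for
rays of cyclic opers. Related WKB estimates for sequences appear in
\cite[Sec.~4]{lin-markovic}.

The closest earlier argument is that of Tan \cite[Sec.~3]{tan}, which
also starts from the scalar equation. It maps the complement of the
zeros to $\H^3$ by frames adapted to $\sqrt{q_n}$, and compares these
across charts and with a second, coarser frame. It then applies a
Liouville transformation depending on $n$ and variation of constants,
passes to an ultralimit of $\H^3$, extends the map over the zeros, and
compares translation lengths by hyperbolic trigonometry. Tan allows
regular singular points and gets a sharper local error term. For
Theorem \ref{thm:A} we find that the coarse frame $(u,u'/t_n)$, used
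for upper bounds in \cite{tan} and \cite[Sec.~2]{cao-tan}, is enough
by itself. As a result there is no change of variable, no ultrafilter,
no extension over the zeros, and no use of $\H^3$. Beyond the
definitions, we quote only three textbook facts about $\R$-trees.

Several of the devices have earlier sources. Building a limit space
from a limit of pseudometrics is the pullback convergence of Korevaar
and Schoen \cite{korevaar-schoen}, applied to character varieties in
\cite{ddw98}. The passage from the Pl\"ucker or Ptolemy relation to
the four-point condition is familiar from
\cite{speyer-sturmfels,gomez-memoli}. Indefinite quadratic forms are a
classical tool in the theory of exponential dichotomies \cite{coppel}.
Formula (T2) below is used for the same purpose in \cite{tan}. Our
maximum principle for minimality is an elementary counterpart of the
harmonic map arguments in \cite{ddw00} and \cite[Sec.~2]{cao-tan}.

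\subsection*{Outline}

Section \ref{sec:background} fixes notation. Section
\ref{sec:transport} defines the pseudometrics $d_n$ and estimates
them, and Section \ref{sec:limit} takes the limit and proves Theorem
\ref{thm:A}. Section \ref{sec:consequences}, which is not needed for
that proof, treats Theorems \ref{thm:B}--\ref{thm:D}.

\section{Projective structures, quadratic differentials, and trees}
\label{sec:background}

\subsection{Projective structures}

Write $X = \H/\Pi$, where $\H$ is the upper half-plane, and regard
$\psi \in Q(X)$ as a holomorphic function on $\H$ with
$\psi(\gamma z)\gamma'(z)^2 = \psi(z)$. Fix a lift of $\Pi$ to
$\SL_2(\R)$. For $\gamma \in \Pi$ with bottom row $(r,s)$, put
$j_\gamma(z) = rz+s$, so that $\gamma' = j_\gamma^{-2}$.

Let $U = (u_1,u_2)^{\mathsf T}$ be a basis of solutions of
$u'' + \frac12 \psi u = 0$. Then $u_1/u_2$ is a developing map of the
projective structure with Schwarzian $\psi$. The substitution
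$u \mapsto j_\gamma \cdot (u \circ \gamma)$ preserves solutions and
Wronskians, so
\begin{equation}
\label{eqn:holonomy}
j_\gamma(z)\, U(\gamma z) = \rho(\gamma)\, U(z)
\end{equation}
for a representation $\rho : \Pi \to \SL_2(\C)$. Its character is
$\hol(\psi)$. The choice of lift affects only signs, which will not
matter.

\subsection{Dual trees and straight maps}
\label{sec:dual}

Let $\phi \in Q(X)$ be nonzero. A \emph{nonsingular segment} is an arc
$z : [0,L] \to \H$ that avoids the zeros of $\phi$ and satisfies
$\sqrt{\phi(z)}\,\dot z = e^{i\theta}$ for a constant $\theta$ and a
continuous branch of the root. We choose the branch so that
$\sin\theta \geq 0$. The \emph{height} of the segment is
$L\sin\theta$. It is \emph{horizontal} if $\sin\theta = 0$ and
\emph{vertical} if $\sin\theta = 1$.

Two points $x,y \in \H$ are joined by a unique geodesic of the flat
metric $|\phi|$, and the zeros cut it into finitely many pieces with
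nonsingular interiors. The \emph{dual tree} $T_\phi$ is the leaf space
of the horizontal foliation. If $\pi : \H \to T_\phi$ is the
projection, the distance from $\pi(x)$ to $\pi(y)$ is the total height
of those pieces (see \cite{strebel} and \cite[Sec.~11.12]{kapovich}).
A map on $T_\phi$ is \emph{straight} if it embeds $\pi(J)$
isometrically for every nonsingular segment $J$.

\subsection{Actions on trees}

For an isometry $\gamma$ of an $\R$-tree $T$, let
$\ell_T(\gamma) = \inf_p d(p,\gamma p)$. An action is \emph{minimal}
if it preserves no proper nonempty subtree. We use the following
facts.
\begin{enumerate}
\item[(T1)] A connected metric space is an $\R$-tree if all of its
quadruples satisfy the \emph{four-point condition}
$d_{12}+d_{34} \leq \max\{d_{13}+d_{24},\, d_{14}+d_{23}\}$
\cite[Lem.~2.4.13]{chiswell}.
\item[(T2)] $\ell_T(\gamma) = \max\{0,\, d(p,\gamma^2p) - d(p,\gamma p)\}$
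for every $p \in T$. This follows from
$d(p,\gamma p) = \ell_T(\gamma) + 2d(p,A_\gamma)$, where $A_\gamma$ is
the axis or fixed set of $\gamma$ \cite[Sec.~1]{culler-morgan}.
\item[(T3)] An action of a finitely generated group with
$\ell_T \equiv 0$ has a fixed point
\cite[Prop.~II.2.15]{morgan-shalen}.
\end{enumerate}

\subsection{The Morgan-Shalen compactification}

To a representation $\rho$ associate the function
$L_\rho(\gamma) = \log(|\tr\rho(\gamma)|+2)$ on $\Pi$. A divergent
sequence of characters $[\rho_n]$ converges to the boundary point
$[\ell]$ when the rays $[L_{\rho_n}]$ converge to $[\ell]$ in the
space of rays in $[0,\infty)^\Pi$ \cite{morgan-shalen}.

\section{Transport norms}
\label{sec:transport}

\subsection{Two matrix inequalities}

For a matrix $g$, let $\|g\|$ be the operator norm.

\begin{lem}
\label{lem:algebra}
For $g,h \in \SL_2(\C)$ put $D(g,h) = \|g^{-1}h\|$.
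\begin{enumerate}
\item[(i)] The function $\log D$ is a pseudometric, and any four
matrices $g_1,\dots,g_4$ satisfy
$D_{12}D_{34} \leq D_{13}D_{24} + D_{14}D_{23}$, where
$D_{ik} = D(g_i,g_k)$.
\item[(ii)] $0 \leq \log(|\tr g|+2) -
\max\{0,\, \log\|g^2\| - \log\|g\|\} \leq \log 4$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The norm is submultiplicative and $\|g^{-1}\| = \|g\| \geq 1$ on
$\SL_2(\C)$, so $\log D$ is a pseudometric. Write $[v,w]$ for the
determinant of two column vectors. Since $[gv,hw] = [v,g^{-1}hw]$, the
number $D(g,h)$ is the maximum of $|[gv,hw]|$ over unit vectors $v,w$.
Choose unit vectors $v_1,v_2$ realizing $D_{12}$ and $v_3,v_4$
realizing $D_{34}$. Now put $w_i = g_iv_i$ in the Pl\"ucker relation
$$[w_1,w_2][w_3,w_4] = [w_1,w_3][w_2,w_4] - [w_1,w_4][w_2,w_3].$$

(ii) Since $g^2 = (\tr g)g - I$ and $\|g\| \geq 1$, the ratio
$r = \|g^2\|/\|g\|$ is within $1$ of $|\tr g|$. Hence
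$\max\{1,r\} \leq |\tr g| + 2 \leq 4\max\{1,r\}$.
\end{proof}

\subsection{The construction}

From now on $\phi_n$ and $\phi$ are as in Theorem \ref{thm:A}, and
$\rho_n$ is the holonomy of $\phi_n$. Put
$$t_n = (\|\phi_n\|/2)^{1/2}, \qquad q_n = \phi_n/\|\phi_n\|.$$
Then $t_n \to \infty$, the functions $q_n$ converge to $\phi$ locally
uniformly on $\H$, and the Schwarzian equation is
\begin{equation}
\label{eqn:ode}
u'' + t_n^2 q_n u = 0.
\end{equation}
Choose a basis $U_n$ of solutions such that the matrix $F_n$ with
columns $U_n$ and $U_n'/t_n$ has determinant one. By \eqref{eqn:ode}
and \eqref{eqn:holonomy},
\begin{equation}
\label{eqn:frame}
F_n' = t_n F_n \begin{pmatrix} 0 & -q_n \\ 1 & 0 \end{pmatrix},
\qquad
\rho_n(\gamma)F_n(z) = F_n(\gamma z)
\begin{pmatrix} j_\gamma(z) & j_\gamma'/t_n \\ 0 & 1/j_\gamma(z)
\end{pmatrix}.
\end{equation}
For fixed $\gamma$ and $z$, the last matrix and its inverse are
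bounded independently of $n$.

Define a pseudometric on $\H$ by
$$d_n(x,y) = \frac{1}{t_n} \log \|F_n(x)^{-1}F_n(y)\|.$$
For any solution $u$, right multiplication by $F_n(x)^{-1}F_n(y)$
carries the row vector $(u,u'/t_n)$ at $x$ to its value at $y$. So
$e^{t_nd_n(x,y)}$ is the largest factor by which the length of such a
vector grows from $x$ to $y$.

\subsection{Height and distance}

The next lemma contains all of the asymptotic analysis.

\begin{lem}
\label{lem:height}
If $x,y$ are the endpoints of a nonsingular segment of height $h$,
then $d_n(x,y) \to h$.
\end{lem}

\begin{proof}
Parameterize the segment by $z : [0,L] \to \H$ with
$\omega \dot z = e^{i\theta}$, where $\omega = \sqrt\phi$ and
$\sigma = \sin\theta \geq 0$. Thus $h = \sigma L$. For a solution $u$
of \eqref{eqn:ode}, define along the segment
$$a = u'/t_n - i\omega u, \qquad b = u'/t_n + i\omega u.$$
Since $\omega$ does not vanish there, the linear map
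$(u,u'/t_n) \mapsto (a,b)$ and its inverse are bounded independently
of $n$. We may therefore measure growth by the length of $(a,b)$; this
changes $d_n(x,y)$ by $O(1/t_n)$. From \eqref{eqn:ode},
\begin{align*}
\dot a &= -it_ne^{i\theta}a + t_n\,(\phi - q_n - i\omega'/t_n)\,\dot z\,u,\\
\dot b &= \phantom{-}it_ne^{i\theta}b + t_n\,(\phi - q_n + i\omega'/t_n)\,\dot z\,u.
\end{align*}
The two final terms form a vector of length at most
$t_n\eps_n|(a,b)|$, where $\eps_n \to 0$ does not depend on $u$ or on
the point of the segment. Put
$$P = |a|^2+|b|^2, \qquad M = |a|^2-|b|^2,$$
so that $M \leq P$. Using $\re(-ie^{i\theta}) = \sigma$ and the
Cauchy-Schwarz inequality, we get
$$\dot P \leq 2t_n(\sigma M + \eps_nP) \leq 2t_n(\sigma+\eps_n)P,
\qquad \dot M \geq 2t_n(\sigma-\eps_n)P.$$

The first inequality holds for every solution, so
$\limsup d_n(x,y) \leq \sigma L$. As $d_n \geq 0$, this settles the
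case $\sigma = 0$. If $\sigma > 0$, then $\sigma > \eps_n$ for large
$n$, and the second inequality gives
$\dot M \geq 2t_n(\sigma-\eps_n)M$. The solution with $(a,b) = (1,0)$
at $x$ then has
$$P(0) = M(0) = 1, \qquad P(L) \geq M(L) \geq e^{2t_n(\sigma-\eps_n)L}.$$
Hence $\liminf d_n(x,y) \geq \sigma L$.
\end{proof}

\section{The limit tree and straight maps}
\label{sec:limit}

\subsection{Convergence of transport norms}

\begin{thm}
\label{thm:limit}
After passing to a subsequence, there is an isometric action of $\Pi$
on an $\R$-tree $T$ such that:
\begin{enumerate}
\item[(i)] $L_{\rho_n}(\gamma)/t_n \to \ell_T(\gamma)$ for every
$\gamma \in \Pi$.
\item[(ii)] There is an equivariant, surjective, $1$-Lipschitz
straight map $\bar f : T_\phi \to T$.
\item[(iii)] The action is minimal and $\ell_T \not\equiv 0$.
\end{enumerate}
\end{thm}

\begin{proof}
On a compact convex set $K \subset \H$ the functions $q_n$ are
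uniformly bounded. The first equation of \eqref{eqn:frame} and
Gronwall's inequality give $d_n(x,y) \leq C_K|x-y|$ for $x,y \in K$,
with $C_K$ independent of $n$. By the triangle inequality and the
Arzel\`a-Ascoli theorem, a subsequence of $d_n$ converges to a
continuous pseudometric $d$ on $\H$.

The second equation of \eqref{eqn:frame} gives
$d_n(\gamma x,\gamma y) = d_n(x,y) + O(1/t_n)$, so $d$ is
$\Pi$-invariant. By Lemma \ref{lem:algebra}(i), $d_n$ satisfies the
four-point condition up to an error $(\log 2)/t_n$, so $d$ satisfies
it exactly. Let $T$ be the metric space obtained from $(\H,d)$ by
identifying points at distance zero. The projection $f : \H \to T$ is
continuous and surjective, so $T$ is connected. By (T1) it is an
$\R$-tree, and $\Pi$ acts on it by isometries with $f$ equivariant.

\smallskip
(i) Fix $x \in \H$ and put $g_n = F_n(x)^{-1}\rho_n(\gamma)F_n(x)$. By
\eqref{eqn:frame}, for $k = 1,2$ the matrix $g_n^k$ is
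$F_n(x)^{-1}F_n(\gamma^kx)$ times a bounded element of $\SL_2(\C)$.
Thus $t_n^{-1}\log\|g_n^k\| \to d(x,\gamma^kx)$. Since
$\tr g_n = \tr\rho_n(\gamma)$, Lemma \ref{lem:algebra}(ii) and (T2)
give
$$L_{\rho_n}(\gamma)/t_n \to
\max\{0,\, d(x,\gamma^2x) - d(x,\gamma x)\} = \ell_T(\gamma).$$

(ii) By Lemma \ref{lem:height}, the $d$-distance between the endpoints
of a nonsingular segment is its height. By continuity this remains
true when the endpoints are allowed to be zeros. Summing over the
pieces of the flat geodesic from $x$ to $y$ gives
$$d(x,y) \leq d_{T_\phi}(\pi(x),\pi(y)),$$
with equality when $x$ and $y$ lie on one nonsingular segment. Hence
$f = \bar f \circ \pi$ for a $1$-Lipschitz straight map $\bar f$,
which is equivariant and surjective because $f$ is.

\smallskip
(iii) Every $p \in T$ is an interior point of a nondegenerate segment
of $T$. Indeed, write $p = f(x)$. Moving $x$ horizontally does not
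change $f(x)$, so we may assume that $x$ is not a zero. Then $f$ embeds
a short vertical segment centered at $x$ isometrically.

Suppose that $S$ is a proper nonempty invariant subtree. The function
$d(f(\cdot),S)$ is continuous and descends to the compact surface $X$,
so $d(\cdot,S)$ attains its maximum at some $p \in T$. We can take
$p \notin S$, since any point will do if the maximum is zero. Choose a
segment with $p$ in its interior. Its endpoints lie in different
components of $T \setminus \{p\}$, while $S$ lies in a single
component. So $p$ separates one endpoint $p'$ from $S$, and
$$d(p',S) = d(p',p) + d(p,S) > d(p,S),$$
a contradiction. Thus the action is minimal. As $T$ is not a point,
there is no fixed point, and $\ell_T \not\equiv 0$ by (T3).
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

Let $[\ell]$ be an accumulation point. Pass to a subsequence along
which $[L_{\rho_n}] \to [\ell]$, and then to a further subsequence as
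in Theorem \ref{thm:limit}. Since
$L_{\rho_n}/t_n \to \ell_T \not\equiv 0$, we have $[\ell] = [\ell_T]$.
So $T$ represents $[\ell]$, and $\bar f$ is the required map. \qed

\section{Simple zeros, abelian actions, and growth rates}
\label{sec:consequences}

\subsection{Proof of Theorem \ref{thm:B}}

It suffices to show that $\bar f$ is always an isometry, for then
every subsequence of $L_{\rho_n}/t_n$ has a further subsequence
converging to $\ell_{T_\phi}$. We use the argument of
\cite[Lem.~6.4]{dumas}, which follows \cite{farb-wolf}.

Let $J$ be a flat geodesic segment, cut into pieces at the zeros. By
hypothesis only its first and last pieces can be horizontal. Deleting
horizontal pieces does not move the endpoints of $\pi(J)$, so we may
assume there are none. Parameterize $J$ by height. Then $\pi \circ J$
is a geodesic, and $f \circ J$ is isometric on each piece.

At a zero where two pieces meet, three horizontal rays bound three
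sectors. The pieces lie in different sectors, because $\pi \circ J$ is
injective, and these two sectors share a ray. A short vertical segment
crossing that ray has the same image in $T_\phi$ as a neighborhood of
the zero in $J$. By straightness $f \circ J$ is locally isometric
there too. A local geodesic in an $\R$-tree is a geodesic, so $\bar f$
preserves the distance between the endpoints of $\pi(J)$. \qed

\subsection{Horizontal saddle connections}

The last step breaks down if $J$ runs along a horizontal saddle
connection, since the sectors through which it enters and leaves need
not be adjacent. The conclusion can fail as well.

\begin{example}
\label{ex:hill}
Let $X$ be the genus two curve $\eta^2 = \xi^6+1$ and let
$\phi = (1-\xi^2)\,d\xi^2/\eta^2$, which has four simple zeros. Let
$C$ be a component of the real locus and $\gamma \in \Pi$ a
corresponding element. The curve $C$ is horizontal where $|\xi|<1$ and
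vertical where $|\xi|>1$. By symmetry it makes angle $3\pi/2$ on each
side at each zero. So $C$ is a flat geodesic of positive height, and
$\ell_{T_\phi}(\gamma) > 0$.

Being fixed by an anticonformal involution, $C$ is also a hyperbolic
geodesic. Uniformize $X$ by the unit disk so that $C$ lifts to
$(-1,1)$. On this interval the equation $u''+t^2\phi u = 0$ is real,
and $\gamma$ acts on its real solutions as in \eqref{eqn:holonomy}.
Suppose the trace of this action had modulus greater than $2$ for all
large $t$. Then the expanding eigenline would be real and would vary
continuously with $t$. The zeros of a solution spanning it are simple
and form a $\gamma$-invariant set, so their number on $C$ would not
depend on $t$. But $\phi > 0$ on a subinterval, so this number tends
to infinity by Sturm's comparison theorem.

Hence there are $t_n \to \infty$ for which the holonomy of
$\phi_n = 2t_n^2\phi$ has $|\tr\rho_n(\gamma)| \leq 2$. By Theorem
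\ref{thm:limit}, every accumulation point of $\hol(\phi_n)$ vanishes
on $\gamma$, so none is represented by $T_\phi$. The hypothesis on
saddle connections is therefore needed in \cite[Thm.~B]{dumas}, and in
statements that quote it, such as the first case of
\cite[Cor.~1.3]{cao-tan}.
\end{example}

\subsection{Proof of Theorem \ref{thm:C}}

After rescaling $\chi$, Theorem \ref{thm:limit} gives a tree with
$\ell_T = |\chi|$. An action with a nonzero length function of this
form fixes an end \cite[Sec.~2]{culler-morgan}. After possibly
changing the sign of $\chi$, a Busemann function $\beta$ of that end
satisfies $\beta(\gamma p) = \beta(p) + \chi(\gamma)$.

In a small coordinate disk where $\phi = d\zeta^2$, the map $f$ is
$\im\zeta$ followed by an isometric embedding. So $\beta \circ f$ is a
convex function of $\im\zeta$ with slopes $\pm1$. It is thus
subharmonic away from the zeros, and hence everywhere, since it is
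continuous. The function $\beta \circ f - \im\int\alpha$ is
subharmonic and descends to $X$, so it is constant. Therefore
$\im\alpha = \pm\, d\im\zeta$ locally, and $\alpha^2 = \phi$. \qed

\subsection{Proof of Theorem \ref{thm:D}}

If $\rho$ is the holonomy of $\psi$, comparing trace and eigenvalues
gives $|\lambda_\psi - 2L_\rho| \leq 2\log4$. Every divergent sequence
$\psi_n$ in $Q(X)$ has a projectively convergent subsequence. So by
Theorem \ref{thm:limit} it has a subsequence along which
$\lambda_{\psi_n}/\|\psi_n\|^{1/2}$ converges pointwise on $\Pi$ to a
finite function that is not identically zero. Finiteness gives the
upper bound. For the lower bound, enumerate
$\Pi = \{\gamma_1,\gamma_2,\dots\}$. If the bound failed, there would
be $\psi_n$ with $\|\psi_n\| > n$ and
$\lambda_{\psi_n}(\gamma_i) < \|\psi_n\|^{1/2}/n$ for all $i \leq n$,
and the limit would vanish identically. \qed

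\end{document}
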